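# Rigidity of Covariate-Driven Dependence Structures for Spatial Extremes

Claude

*Autonomous unpublished manuscript*

## Abstract

Max-stable processes are commonly made non-stationary by letting covariates drive the range and anisotropy of a stationary model. This has been achieved for a few families, but it has not been known which models allow it. In this paper, we prove that the choice is severely restricted in dimension two or more. Unless the covariates reweight different kinds of storms, the stationary model must be the maximum of a mixed moving maxima process and a process with a stationary spectral process. In particular, a model with long-range independence that is not a mixture accepts covariates if and only if it is a moving maxima process. Necessary and sufficient conditions are deduced for all extremal $t$ and all isotropic Brown–Resnick processes. When the variogram is unbounded, the non-stationary model can never itself be Brown–Resnick. We construct instead a model that is exactly the fractional Brown–Resnick process in homogeneous regions, is locally elliptic, and becomes independent at long range.

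## 1 Introduction

Extremal dependence is rarely homogeneous over a large or mountainous region, and ignoring this can distort the return levels of spatial quantities. Because extreme data are scarce, the usual remedy is parsimonious. One starts from a stationary max-stable process and lets covariates determine, at each site $s$, a matrix $\Omega_s$ that sets the local range and anisotropy. The result should be valid for every covariate field, should reduce to the stationary model where the covariates are constant, and should vary continuously with them. On large regions, one would also like distant extremes to be independent. Such models have been found one at a time, and to our knowledge there is no theory of which stationary processes can be treated in this way.

Smith and Stephenson (2009) let a Gaussian storm profile vary over space. Huser and Genton (2016) combined the extremal $t$ process with the correlation functions of Paciorek and Schervish (2006), and also proposed max-mixtures with covariates in the weights. Their extremal $t$ model remains dependent at all distances, but they suggested a Brown–Resnick limit with an unbounded variogram. Shao et al. (2022) used the same correlation functions in a Brown–Resnick process with a bounded variogram. Other approaches deform the whole domain (Chevalier et al., 2021; Richards and Wadsworth, 2021) or treat covariates as additional coordinates (Forster and Oesting, 2022).

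In the stationary case, max-stable processes are classified through non-singular flows (de Haan and Pickands, 1986; Samorodnitsky, 2005; Kabluchko, 2009; Wang et al., 2013; Dombry and Kabluchko, 2017). Their storms are of three types: those of finite total mass, those that fill space with positive density, and those of infinite mass but zero density. Every Brown–Resnick process with a slowly growing unbounded variogram is of the third type.

The present paper shows that covariates cannot deform storms of the third type. They can only reweight a mixture of them. This determines exactly which of the standard models have a non-stationary version. The proof looks at a storm from increasingly far away, much as Hochman (2010) looks at fractal measures from nearby. An entropy argument shows that the limits are point masses or multiples of Lebesgue measure. Lebesgue limits are excluded by adapting the spectral proof of the relative property (T) of $\mathrm{SL}_2\ltimes\mathbb R^2$ (Kazhdan, 1967; Burger, 1991). Point masses are excluded by following the direction in which the mass of the storm escapes.

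In Section 2, we recall the structure of stationary max-stable processes. In Section 3, we define covariate-driven models and state the main theorem. In Section 4, we treat the Brown–Resnick and extremal $t$ families, and Section 5 contains a discussion. Complete proofs are in the Supplementary Material that follows it.

## 2 Max-stable processes

### 2.1 Theoretical background

Throughout, $d\ge2$, $B_r$ is the centered ball of radius $r$, and $Z$ is a stationary max-stable process on $\mathbb R^d$ with unit Fréchet margins, continuous in probability. By de Haan (1984),
$$Z(s)=\sup_i P_iW_i(s),\tag{1}$$
where the $P_i$ form a Poisson process with intensity $p^{-2}dp$ and the $W_i$ are independent copies of a measurable, $L^1$-continuous process $W\ge0$ with unit mean. The probability space may be replaced by a $\sigma$-finite one, and we write $E$ for the integral in either case. The extremal coefficient is
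$$\theta(s,s')=1+\tfrac12E|W(s)-W(s')|=2-E\min\{W(s),W(s')\}.\tag{2}$$

We call the random measure $m(dx)=W(x)dx$ the *storm*, and write $\tau_xm=m(x+\cdot)$. A measurable functional $\Phi$ is *homogeneous* if $\Phi(cm)=c\Phi(m)$ for $c\ge0$, and *scale-free* if $\Phi(cm)=\Phi(m)$ for $c>0$. As a limit of local averages, $W(x)$ is itself a homogeneous functional.

For homogeneous $\Phi\ge0$, the exponent measure gives mass $E\Phi(m)$ to $\{\Phi>1\}$. These expectations and the law of $Z$ therefore determine each other (see Molchanov et al., 2014). Storms for which they agree are called *equivalent*. Stationarity means that
$$E\Phi(\tau_xm)=E\Phi(m)\quad\text{for all }x\text{ and all homogeneous }\Phi\ge0.\tag{3}$$
The same holds for the two storms of a jointly max-stable and jointly stationary pair of processes, with scalars and shifts acting on both. A functional or event is *invariant* if each $\tau_x$ leaves it almost surely unchanged. Almost sure statements ignore the event on which the storm, or the pair, vanishes.

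### 2.2 Three types of storms

A storm is *dissipative* if $m(\mathbb R^d)<\infty$. If all storms are dissipative, (3) gives
$$E\Phi(m)=\int E\{W(0)\Phi(\tau_{-u}m)/m(\mathbb R^d)\}\,du.\tag{4}$$
Thus $Z$ is a mixed moving maxima process, whose profile is $F=W/m(\mathbb R^d)$ under the law weighted by $W(0)$ (Dieker and Mikosch, 2015).

The *positive* storms form the largest event on which some invariant homogeneous functional $\Psi\ge0$ with $E\Psi<\infty$ is non-zero. All storms are positive exactly when $W$ can be chosen stationary; to obtain such a $W$, weight the law by $\Psi$ and divide the storm by $\Psi$. If $\theta(0,h)\to2$ as $|h|\to\infty$, there are no positive storms (Dombry and Kabluchko, 2017, Theorem 1).

The remaining storms are called *null recurrent*. Sorting the storms in (1) by type gives independent components with $Z=\max(Z_D,Z_P,Z_N)$.

The process is *indecomposable* if every invariant scale-free event is trivial. Equivalently, it is not a non-trivial max-mixture of stationary max-stable processes (Wang et al., 2012). Examples are the Smith model and the extremal $t$ model built on an ergodic Gaussian field. An indecomposable process has a single type. If it is dissipative, its profile, normalized and centered at its coordinatewise median, is invariant and hence deterministic. The process is then a *moving maxima* process.

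## 3 Covariate-driven dependence structures

### 3.1 Definition and three constructions

An *extension* of $Z$ is a max-stable process $Z(s,\Omega)$, indexed by sites $s$ and positive definite matrices $\Omega$, such that

1. it is continuous in probability and its law is invariant under translations of $s$;
2. for each $\Omega$, the process $Z(\cdot,\Omega)$ is distributed as $Z(\Omega^{-1/2}\,\cdot)$.

A covariate field then gives the non-stationary model $s\mapsto Z(s,\Omega_s)$. Its joint distributions depend only on the lags between the sites and on the matrices at those sites. The extremal $t$ model of Huser and Genton (2016) is of this form. There are three general constructions, which correspond to the three devices discussed by these authors.

First, every mixed moving maxima process has the extension
$$Z(s,\Omega)=\sup_iP_i\,|\Omega|^{-1/2}F_i\{\Omega^{-1/2}(s-U_i)\},\tag{5}$$
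where the $(P_i,U_i)$ have intensity $p^{-2}dp\,du$ and the $F_i$ are copies of the profile.

Second, let $W(s)$ be a fixed function of $\varepsilon(s)$, where $\varepsilon$ is a stationary Gaussian field with spectral density $f$. Put $f_\Omega(\omega)=|\Omega|^{1/2}f(\Omega^{1/2}\omega)$. Following Stein (2005), apply the same function to the Gaussian field with
$$\operatorname{cov}\{\varepsilon(s,\Omega),\varepsilon(s',\Omega')\}=\int\cos\{\omega^T(s-s')\}\{f_\Omega(\omega)f_{\Omega'}(\omega)\}^{1/2}d\omega.\tag{6}$$

Third, let $q$ be a probability density with respect to Haar measure on $\mathrm{GL}_d(\mathbb R)$, and give $G$ that Haar measure. For any $W$,
$$W(s,\Omega)=q(G\Omega^{1/2})\,W(Gs)\tag{7}$$
defines an extension of the max-mixture whose storms have a random anisotropy with density $q$. Here the covariates change only the weight of each storm.

In all three cases, continuity follows from the continuity of translations and linear maps acting on $L^1$.

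### 3.2 The rigidity theorem

For an invertible matrix $A$, let $m^A(dx)=W(Ax)dx$. A *coupling for $A$* is a jointly max-stable and jointly stationary pair of processes distributed as $Z$ and $Z(A\,\cdot)$. We denote its storms by $(m,m')$. It is *dependent* if the two processes are not independent. It is *balanced* if
$$E|m(B_r)-m'(B_r)|=o(r^d),\qquad r\to\infty.$$
Loosely speaking, a balanced coupling moves the mass of a storm without changing its weight. An extension is balanced if every pair $\{Z(\cdot,I),Z(\cdot,\Omega)\}$ is; an example is (5).

**Theorem 1.** *Suppose that the closed group generated by the matrices admitting a balanced coupling contains $\mathrm{SL}_d(\mathbb R)$. Then $Z$ has no null recurrent component. If $Z$ is indecomposable, the same holds with "dependent" in place of "balanced".*

**Corollary 1.**

(a) *If $Z$ has a balanced extension, then $Z=\max(Z_D,Z_P)$.*

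(b) *If $Z$ is indecomposable and has any extension, then it is a moving maxima process or it has a stationary spectral process. In particular, an indecomposable process with $\theta(0,h)\to2$ has an extension if and only if it is a moving maxima process.*

(c) *Let $Z$ be isotropic, indecomposable and null recurrent. If $A$ is not a multiple of an orthogonal matrix, then every coupling for $A$ is independent.*

To deduce (a) and (b), note that the positive definite matrices near $I$ generate a group containing $\mathrm{SL}_d(\mathbb R)$. By continuity, $Z(0,I)$ and $Z(0,\Omega)$ are dependent for $\Omega$ near $I$.

For (c), orthogonal matrices admit the coupling $(Z,Z)$. If $A$ also admitted a dependent coupling, the group in Theorem 1 would contain $\mathrm{SO}_d$ and its distinct conjugate $A\,\mathrm{SO}_dA^{-1}$. It would then contain $\mathrm{SL}_d(\mathbb R)$, because $\mathfrak{so}_d$ is a maximal subalgebra of $\mathfrak{sl}_d$.

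Part (c) says that, for such a process, the slightest difference in anisotropy forces exact independence, even between adjacent sites. Some restriction on mixtures is necessary in Theorem 1, since (7) may be applied to a null recurrent $W$.

### 3.3 Covariates in a neighborhood

The obstruction remains if the model may use the covariates near each site.

**Proposition 1.** *Let $Z$ be indecomposable. Suppose that each continuous periodic field $\Omega_s$ is assigned a max-stable process, continuous in probability, whose law has the same periods. Assume that:*

(i) *for some fixed $R$, on any set whose $R$-neighborhood carries a constant value $\Omega$, the process is distributed as $Z(\Omega^{-1/2}\,\cdot)$;*

(ii) *its extremal coefficients converge to those of $Z$ as the field converges uniformly to $I$.*

*Then $Z$ is a moving maxima process or has a stationary spectral process.*

## 4 The Brown–Resnick and extremal $t$ models

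### 4.1 Necessary and sufficient conditions

The Brown–Resnick process has $W(s)=\exp\{\varepsilon(s)-\gamma(s)\}$, where $\varepsilon$ is a centered Gaussian field with $\varepsilon(0)=0$ and semi-variogram $\gamma$ (Kabluchko et al., 2009). In the isotropic case,
$$\gamma(h)=a|h|^2+\int(1-\cos\omega^Th)\,\Lambda(d\omega),$$
where $a\ge0$ and $\Lambda$ is a rotation-invariant Lévy measure. The extremal $t$ process has $W$ proportional to $\max(0,\varepsilon)^{\rm df}$, with $\varepsilon$ stationary Gaussian.

**Theorem 2.** *In (a)–(c), let $Z$ be an isotropic Brown–Resnick process.*

(a) *If $\gamma$ is bounded, $Z$ has an extension if and only if $\Lambda$ is absolutely continuous. The extension may then be chosen Brown–Resnick.*

(b) *If $\gamma$ is unbounded, $Z$ has an extension if and only if it is a mixed moving maxima process.*

(c) *If $\gamma$ is unbounded, no extension of $Z$ is a Brown–Resnick process.*

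(d) *An extremal $t$ process has an extension if and only if the spectral measure of $\varepsilon$ is absolutely continuous away from the origin.*

The answer is not monotone in the strength of dependence. Bounded variograms with a spectral density can be extended, and so can power variograms. In between, no max-stable extension exists if $\gamma$ is unbounded and $\limsup\gamma(h)/\log|h|<d$. Indeed, Jensen's inequality then gives, for some $\eta>0$,
$$\log m(B_r)\ge\eta\log r-O_p\{(\log r)^{1/2}\},$$
so storms have infinite mass. An example is the mixing process with $\gamma(h)=c\log(1+|h|^2)$, $0<c<d/2$.

Part (c) also corrects the Brown–Resnick limit proposed in Section 3.1 of Huser and Genton (2016). Its variogram is $Q^{\alpha/2}$, where $Q=h^T\{(\Omega+\Omega')/2\}^{-1}h$. This cannot be valid for all covariate fields, since it would define a Brown–Resnick extension. The reason is visible in the Paciorek–Schervish correlation
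$$\rho=|\Omega|^{1/4}|\Omega'|^{1/4}\,|(\Omega+\Omega')/2|^{-1/2}\,R(Q^{1/2}).\tag{8}$$
When $\Omega\ne\Omega'$, the determinant factor is below one and is unchanged by rescaling both matrices. Such sites therefore become independent as ${\rm df}\to\infty$.

### 4.2 A locally elliptic model with long-range independence

A substitute is obtained by using (8) at small scales and (5) at large scales. Fix $\alpha\in(0,2)$ and write
$$|h|^\alpha=b\int_0^\infty(1-e^{-r|h|^2})\,r^{-1-\alpha/2}dr=\gamma_1(h)+\gamma_2(h),\qquad b=\frac{\alpha}{2\Gamma(1-\alpha/2)},$$
where $\gamma_1$ and $\gamma_2$ are the contributions of $r>1$ and $r\le1$.

We have $\gamma_1(h)=v\{1-R(|h|)\}$, where $v=2b/\alpha$ and $R$ is a Gaussian scale mixture. For such $R$, (8) is a valid correlation (Paciorek and Schervish, 2006). Let $\varepsilon_1(s,\Omega)$ be centered Gaussian with variance $v$ and correlation (8). The Brown–Resnick process with semi-variogram $\gamma_2$ is dissipative; let $F$ be its profile in (4), independent of $\varepsilon_1$. Giving $U$ Lebesgue measure, define
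$$W(s,\Omega)=\exp\{\varepsilon_1(s,\Omega)-v/2\}\;|\Omega|^{-1/2}F\{\Omega^{-1/2}(s-U)\}.\tag{9}$$

**Theorem 3.** *Model (9) is an extension of the Brown–Resnick process with $\gamma(h)=|h|^\alpha$. If $s\mapsto\Omega_s$ is locally Lipschitz, the process $Z(s,\Omega_s)$ satisfies*
$$\theta(s,s+h)-1\sim\pi^{-1/2}(h^T\Omega_s^{-1}h)^{\alpha/4},\qquad h\to0.$$
*If the matrices $\Omega_s$ are bounded, then $\theta(s,s')\to2$ uniformly as $|s-s'|\to\infty$.*

## 5 Discussion

We have shown that covariates can drive the anisotropy of a stationary max-stable model only if its storms have finite mass, or fill space with positive density, or are reweighted within a mixture. This settles the question for indecomposable models with long-range independence, and for the extremal $t$ and isotropic Brown–Resnick families. It also shows that the bounded variograms used in this literature cannot be avoided within the Brown–Resnick class.

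Theorem 1 has a consequence in ergodic theory. *If $\mathrm{SL}_d(\mathbb R)\ltimes\mathbb R^d$ acts non-singularly on a standard probability space and the translations $T_s$ act ergodically, then the translation action is dissipative or preserves an equivalent probability measure.* To see this, call the measure $\mu$ and take $W(s)=d(\mu\circ T_s)/d\mu$ and $W'(s)=d(\mu\circ AT_s)/d\mu$. This is a dependent coupling for each $A\in\mathrm{SL}_d(\mathbb R)$, and in the positive case $\Psi$ is an invariant density.

Several questions remain open. We have not characterized the positive processes that have an extension, outside the families above, nor the null recurrent mixtures that do. The theorem does not apply when only the range varies, or to global deformations of the domain. Finally, we have no closed form for the pairwise densities of (9), so inference for this model may require simulation-based methods.

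## Supplementary Material

### S.1 Preliminaries and couplings

Let $w(m)=c\int e^{-|x|}m(dx)$, with $c$ chosen so that $Ew(m)=1$. For a pair, use $w(m)+w(m')$. Division by $w$ identifies the integrable homogeneous functionals with an $L^1$ space, whose dual consists of the bounded scale-free functionals. By (3), translations act on this space by isometries.

Likewise, the square-integrable functionals that are homogeneous of degree $1/2$ form a Hilbert space on which translations act unitarily. Let $\Phi\ge0$ be homogeneous, with $x\mapsto\Phi\circ\tau_x$ continuous in $L^1$. Bochner's theorem defines a measure $\sigma_\Phi$ of mass $E\Phi$ by
$$E(\Phi\cdot\Phi\circ\tau_x)^{1/2}=\int e^{i\omega^Tx}\sigma_\Phi(d\omega).$$
The spectral theorem and the inequality $(a^{1/2}-b^{1/2})^2\le|a-b|$ give, in total variation norm,
$$\|\sigma_\Phi-\sigma_{\Phi'}\|\le(E|\Phi-\Phi'|)^{1/2}\{(E\Phi)^{1/2}+(E\Phi')^{1/2}\}.\tag{10}$$
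The mass $\sigma_\Phi(\{0\})$ is the squared norm of the projection of $\Phi^{1/2}$ on the invariant vectors. Hence it vanishes if and only if $\Phi=0$ almost surely on positive storms.

We shall repeatedly use the following fact. *No non-zero finite measure on the projective space of $\mathbb R^d$ is invariant under $\mathrm{SL}_d(\mathbb R)$.* Indeed, rotation invariance forces it to be uniform, and diagonal matrices do not preserve the uniform measure.

Define the rescaled storm by $m_t(K)=t^{-d}m(tK)$. It satisfies (3), and its intensity is Lebesgue measure. For a coupling, define measures on the invariant scale-free events of the pair by $\lambda(G)=E\{W(0)1_G\}$ and $\lambda'(G)=E\{W'(0)1_G\}$. The next lemma is a form of the similarity of infinite measure-preserving systems (Aaronson, 1997).

**Lemma 1.**

(i) *A coupling is balanced if and only if $\lambda=\lambda'$. In that case, $E|m_t(K)-m'_t(K)|\to0$ as $t\to\infty$, for every bounded Borel set $K$.*

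(ii) *In a balanced coupling, $m$ and $m'$ almost surely have the same type.*

(iii) *If $Z$ is indecomposable and $A$ admits a dependent coupling, then $A$ admits a balanced one.*

*Proof.* (i) By (3), $E\{m(K)1_G\}=|K|\lambda(G)$, so balance implies $\lambda=\lambda'$.

Conversely, if $\lambda=\lambda'$, every bounded invariant scale-free functional annihilates $W(0)-W'(0)$. By the Hahn–Banach theorem, this difference lies in the closed span of the functionals $\Phi\circ\tau_y-\Phi$. The average of the translates of such a functional over $tK$ tends to zero in $L^1$, because $|tK\triangle(tK+y)|=o(t^d)$. The same therefore holds for $W(0)-W'(0)$, which is the assertion.

(ii) Since $\lambda=\lambda'$, the two storms vanish together. Let $G=\{m'(\mathbb R^d)<\infty\}$. By (3),
$$E\{W'(0)1_G\,m(\mathbb R^d)/m'(\mathbb R^d)\}=\int E\{W'(-x)W(0)1_G/m'(\mathbb R^d)\}dx=\lambda(G)<\infty.$$
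Thus the invariant event $G\cap\{m(\mathbb R^d)=\infty\}$ is $\lambda'$-null, and $m$ is dissipative whenever $m'$ is.

Next, let $\Psi(m)\ge0$ be invariant, homogeneous and integrable. The Radon–Nikodym theorem gives a homogeneous $\Psi'$ with $E\{\Psi(m)u(m')\}=E\{\Psi'(m')u(m')\}$ for all bounded scale-free $u$. By (3), $\Psi'$ is invariant. Taking $u=1\{\Psi'=0\}$ shows that $\Psi'>0$ wherever $\Psi>0$. So $m'$ is positive whenever $m$ is. Both arguments are symmetric in $m$ and $m'$.

(iii) Dependence means that $E\min\{W(s),W'(s')\}>0$ for some $s,s'$. Hence $\lambda$ and $\lambda'$ are not mutually singular. Let $u$ and $u'$ be the densities of $\lambda\wedge\lambda'$ with respect to $\lambda$ and $\lambda'$, and let $c>0$ be its mass.

The map $\Phi\mapsto E\{u\Phi(m)\}$ is translation invariant and dominated by $E\Phi(m)$. Its density is an invariant scale-free functional of $m$ alone, so it equals the constant $c$. Thus $um/c$ is equivalent to $m$, and similarly $u'm'/c$ is equivalent to $m'$. The coupling $(um/c,u'm'/c)$ is balanced by (i). ∎

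By (iii), it suffices to prove the first assertion of Theorem 1. Suppose that $Z_N\neq0$. By (ii), we may restrict every balanced coupling to its null recurrent storms and renormalize. **In Sections S.2 and S.3 we therefore assume that all storms are null recurrent, and we derive a contradiction.** We call $A$ *admissible* if it admits a balanced coupling.

### S.2 Large-scale limits

A *test functional* is $\Phi(m)=g\{m(K_1),\dots,m(K_n)\}$, where $g$ is continuous and homogeneous and the $K_j$ are bounded sets with Lebesgue-null boundary. For each $\epsilon>0$, there is a constant $C$ such that
$$|g(a)-g(b)|\le\epsilon(|a|+|b|)+C|a-b|.\tag{11}$$
We call a random Radon measure $\mu$ a *limit* if, along some sequence $t_n\to\infty$, we have $E\Phi(m_{t_n})\to E\Phi(\mu)$ for all test functionals.

Every sequence $t_n\to\infty$ has a subsequence with a limit. To see this, weight the law of $m_{t_n}$ by $w(m_{t_n})$ and divide the measure by the same quantity. This gives a probability law on the vaguely compact set $\{w\le1\}$, and we take a weak limit. The limit has Lebesgue intensity, so test functionals are almost surely continuous. They are also bounded on $\{w\le1\}$, so their expectations converge.

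By (11), convergence of a suitable countable family of test functionals implies convergence of all of them. A diagonal argument then shows that, if $\mu$ is a limit, any limit of its rescalings $\mu_r$ is also a limit of $m_t$.

Every limit satisfies (3) for test functionals. By Lemma 1(i) and (11), it also satisfies $E\Phi(\mu^A)=E\Phi(\mu)$ for admissible $A$, where $\mu^A(K)=\mu(AK)/|\det A|$. The matrices with this property form a closed group. Hence the identity holds for all $A\in\mathrm{SL}_d(\mathbb R)$.

**Lemma 2.** *At least one of the following holds.*

(A) *Every limit is almost surely a point mass, possibly zero.*

(B) *Some limit is almost surely either a point mass or a positive multiple of Lebesgue measure, and the second case has positive probability.*

*Proof.* Let $\mu$ be a limit, and put
$$\eta(a,b)=(a+b)\log(a+b)-a\log a-b\log b.$$
This function is continuous and homogeneous, and $0\le\eta(a,b)\le(a+b)\log2$. It is superadditive, with equality only for proportional vectors.

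Halve a parallelepiped of volume $v$ along one edge into $K'$ and $K''$, and define
$$\delta(v)=E\,\eta\{\mu(K'),\mu(K'')\}/v.$$
Since $d\ge2$, any two such configurations of volume $v$ are related by an affine map of determinant one. So $\delta$ depends on $v$ alone. Halving the parallelepiped along another edge and using superadditivity gives
$$\delta(v/2)\le\delta(v)\le\log2.\tag{12}$$
Thus $\delta(2^j)$ increases to some $\delta_\infty$. A subsequential limit of $\mu_r$ along $r^d=2^k$ has $\delta(2^j)=\delta_\infty$ for all $j\in\mathbb Z$. If $\delta_\infty=0$, this already holds for $\mu$.

We claim that any limit with constant $\delta(2^j)$ is almost surely a point mass or a multiple of Lebesgue measure. This proves the lemma, because point masses contribute zero to $\delta$, and positive multiples of Lebesgue measure contribute a positive amount.

Let $\mu$ be such a limit, and take coordinates in a rational basis of determinant one. Equality holds in the first inequality of (12). So, almost surely, every dyadic box has the following property: the fraction of its mass in its lower half in the first coordinate is the same in each half, of positive mass, in any other coordinate. By induction on the dyadic level, the first coordinate is independent of the others under the normalized restriction of $\mu$ to each cube $[-2^n,2^n)^d$.

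Consequently $\mu\otimes\mu$ is unchanged when the first coordinates of $x$ and $y$ are exchanged. Put $\xi=x+y$ and $z=y-x$. The exchange fixes $\xi$ and maps $z$ to $(I-2e\ell^T)z$, where $e$ is the first basis vector and $\ell$ is the first dual vector.

Almost surely, this holds for all rational $e,\ell$ with $\ell^Te=1$. Products of two such reflections with the same $\ell$ give all rational transvections, which generate a dense subgroup of $\mathrm{SL}_d(\mathbb R)$. Hence $\mu\otimes\mu$ is invariant under $\mathrm{SL}_d(\mathbb R)$ acting on $z$. The invariant Radon measures on $\mathbb R^d\setminus\{0\}$ are the multiples of Lebesgue measure, so
$$\mu\otimes\mu=\kappa(d\xi)\,dz\quad\text{on }\{z\ne0\}$$
for some Radon measure $\kappa$.

Suppose that $\mu$ has an atom at $x_0$. The set $\{x=x_0,\ y\ne x_0\}$ contains at most one $z$ for each $\xi$, so it is null, and $\mu$ is a point mass.

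Otherwise the diagonal is null, and $\mu\otimes\mu$ is invariant under translations of $z$. This means that $\tau_h\mu\otimes\tau_{-h}\mu=\mu\otimes\mu$. So $\tau_h\mu$ is proportional to $\mu$ for every $h$, which gives $\mu(dx)=Ce^{\beta^Tx}dx$. Set $C=0$ on the atomic event. Since $\mu$ has Lebesgue intensity, Fatou's lemma gives $E(Ce^{\beta^Tx})\le1$ for all $x$. Letting $x\to\infty$ along the axes shows that $\beta=0$ almost surely on $\{C>0\}$. ∎

### S.3 Proof of Theorem 1

**Case (B).** Let $t_n$ be the corresponding sequence. Let $Q_1,Q_2$ be disjoint unit cubes and put $T(\mu)=\min\{\mu(Q_1),\mu(Q_2)\}$. For the limit $\mu$ and any invertible $A$, we have $T(\mu^A)=T(\mu)$: both vanish for a point mass, and both equal $C$ for $C$ times Lebesgue measure. Since $|T(\mu)-T(\mu^A)|$ is a test functional,
$$ET(m_{t_n})\to ET(\mu)>0,\qquad E|T(m_{t_n})-T(m^A_{t_n})|\to0.$$
Let $\sigma_n$ and $\sigma_n^A$ be the spectral measures of the functionals $m\mapsto T(m_{t_n})$ and $m\mapsto T(m^A_{t_n})$. By (10), $\|\sigma_n-\sigma_n^A\|\to0$.

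Now let $A$ be admissible, with balanced coupling $(m,m')$. The storm $m'$ is equivalent to $m^A$, and $\tau_x(m^A)=(\tau_{Ax}m)^A$. So the spectral measure of $T(m'_{t_n})$ is the image $A^T_*\sigma_n^A$. Lemma 1(i) gives $E|T(m_{t_n})-T(m'_{t_n})|\to0$, and (10) then yields
$$\|\sigma_n-A^T_*\sigma_n\|\to0.$$
There are no positive storms, so $\sigma_n(\{0\})=0$. Project $\sigma_n$ to projective space and take a subsequential weak limit. The limit has mass $ET(\mu)>0$ and is invariant under $A^T$ for every admissible $A$. It is therefore invariant under $\mathrm{SL}_d(\mathbb R)$, a contradiction.

**Case (A).** For disjoint bounded sets with null boundary, we now have
$$E\min\{m_t(K),m_t(K')\}\to0.\tag{13}$$
For a finite measure $\mu$ and a Borel function $0\le f\le1$, let
$$G_f(\mu)=\frac1{\mu(\mathbb R^d)}\iint f(y-x)\,\mu(dx)\mu(dy),\qquad G_f(0)=0.$$
Differentiating along a segment gives $|G_f(\mu)-G_f(\mu')|\le3\|\mu-\mu'\|$. For a bounded open convex set $K$, define a probability measure $\nu_K$ by
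$$\nu_K(f)=E\,G_f(m|_K)/|K|.$$
It is the law of the lag between two points drawn from the storm in $K$, and it has no atom at zero. We establish three properties.

*The lag escapes to infinity.* By (3), for every $R$,
$$\nu_{tK}(B_R)\le\frac1{|K|}\int_KE\left[W(0)\min\left\{1,\frac{m(B_R)}{m\{t(K-y)\}}\right\}\right]dy\to0,\tag{14}$$
by dominated convergence, because $m(\mathbb R^d)=\infty$.

*The shape of the window is irrelevant.* Put $g_K=G_f(m|_K)/m(K)$, with $0/0=0$, and let $L$ be another window. We have $\int m\{(K+u)\cap L\}du=|K|m(L)$. Using this identity, its symmetric version and (3),
$$|K||L|\{\nu_K(f)-\nu_L(f)\}=\int E\big[m\{(K+u)\cap L\}(g_{K+u}-g_L)\big]du.$$
The normalized restrictions of $m$ to $K$ and $L$ differ on any event by at most $m(K\triangle L)/m(K\cap L)$. Hence
$$m(K\cap L)|g_K-g_L|\le2\min\{m(K\cap L),m(K\triangle L)\}.$$
Rescaling, and using (13) with dominated convergence, gives
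$$|K||L|\,|\nu_{tK}(f)-\nu_{tL}(f)|\le2\int E\min\big[m_t\{(K+u)\cap L\},m_t\{(K+u)\triangle L\}\big]du\to0.\tag{15}$$

*Balanced storms have the same directions.* Let $(m,m')$ be a balanced coupling for $A$, and define $\nu'_K$ from $m'$. Let $f(z)$ be a continuous function of the line through $z$, with $f(0)=0$. Given $\epsilon>0$, choose $r$ with $E|m(B_r)-m'(B_r)|\le\epsilon|B_r|$, and let $k$ be the uniform density on $B_r$. Then
$$E\|(m*k-m'*k)|_{B_t}\|\le\epsilon|B_t|,\qquad E\|(m*k)|_{B_t}-(m|_{B_t})*k\|=O(t^{d-1}).$$
The second bound also holds for $m'$. Moreover, $G_f(\mu*k)=G_{f*k*k}(\mu)$, and $f*k*k-f$ vanishes at infinity. Applying (14) to both storms, we obtain
$$\limsup_{t\to\infty}|\nu_{B_t}(f)-\nu'_{B_t}(f)|\le3\epsilon.$$

To conclude, note that $m'$ is equivalent to $m^A$, so $\nu'_{B_t}(f)=\nu_{AB_t}(f\circ A^{-1})$. Since $\epsilon$ was arbitrary, (15) gives
$$\nu_{B_t}(f)-\nu_{B_t}(f\circ A^{-1})\to0.$$
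Project $\nu_{B_t}$ to projective space and take a subsequential weak limit. This probability measure is invariant under every admissible $A$, hence under $\mathrm{SL}_d(\mathbb R)$. This is again a contradiction. ∎

### S.4 Proof of Proposition 1

Suppose that $Z$ is not dissipative. Storms then have unbounded support, so by (2) there is a lag with $|h|>2R+2$ and $\theta(0,h)<2$. Put $L=2|h|$, $S=B_1+L\mathbb Z^d$ and $S'=h+S$. Choose a continuous $L\mathbb Z^d$-periodic function $0\le\phi\le1$ that equals $0$ within distance $R$ of $S$ and $1$ within distance $R$ of $S'$.

Consider the field $I+\phi(s)(\Omega-I)$, and put $A=\Omega^{-1/2}$. By (i), the associated process is distributed as $Z$ on $S$ and as $Z(A\,\cdot)$ on $S'$. By (ii), for $\Omega$ near $I$, its exponent measure charges the storms that are non-zero on both sets. Restrict the exponent measure to these storms.

The exponent measure of $Z$ can be disintegrated with respect to the non-zero restriction to $S$, since the image measure is $\sigma$-finite. By uniqueness, the conditional laws commute with scalings and with shifts in $L\mathbb Z^d$, almost everywhere for each of them. The same applies to $Z(A\,\cdot)$ and $S'$. Use these conditional laws to complete the two restrictions independently to storms $m$ and $m'$ on $\mathbb R^d$. Then average over shifts in $[0,L)^d$.

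The result is a non-zero, homogeneous, translation-invariant measure on pairs of non-zero storms. Its marginals are dominated by the exponent measures of $Z$ and $Z(A\,\cdot)$. By indecomposability, they are constant multiples of them. Rescaling each storm gives a dependent coupling for $A$. Since this holds for all $\Omega$ near $I$, Theorem 1 applies. ∎

### S.5 Proof of Theorem 2

We need a zero–one law. Related results for non-singular Gaussian actions are due to Arano et al. (2021) and Danilenko and Lemańczyk (2022). The proof below is a version of Hopf's argument.

**Lemma 3.** *An isotropic Brown–Resnick process is either dissipative, or indecomposable with $m(\mathbb R^d)=\infty$ almost surely.*

*Proof.* If $a>0$, then $W(x)$ is the product of $\exp\{(2a)^{1/2}N^Tx-a|x|^2\}$, with $N$ standard normal, and an independent process with unit mean. Conditioning on $N$ shows that $m(\mathbb R^d)<\infty$. So let $a=0$.

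Consider the functions
$$h(x)=\int(e^{i\omega^Tx}-1)g(\omega)\Lambda(d\omega),$$
where $g$ is smooth, Hermitian and compactly supported away from zero. They form a dense subspace of the Cameron–Martin space of $\varepsilon$. The measure $\Lambda$ is a mixture of uniform measures on spheres and $d\ge2$, so each $h$ is bounded and has a limit at infinity. The law of $We^h$ has a square-integrable density with respect to that of $W$. Multiplication by $e^h$ preserves the event $J=\{m(\mathbb R^d)=\infty\}$.

Let $Y$ be independent of $W$ and uniform on $B_t$. For scale-free $\varphi$, put
$$M_t\varphi(W)=\frac{\int_{B_t-Y}\varphi(\tau_xW)W(x)\,dx}{\int_{B_t-Y}W(x)\,dx}.$$
Since $W(0)=1$, (3) gives $EM_t\varphi=E\varphi$.

Let $u$ be invariant and scale-free with $|u|\le1$, so that $M_tu=u$. Choose $\varphi$ with $|\varphi|\le1$ and $E|u-\varphi|\le\epsilon$ that is a uniformly continuous function of finitely many variables $\log\{W(x_j)/W(0)\}$. For every $t$, the Cauchy–Schwarz inequality gives
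$$E|M_t\varphi(W)-u(W)|\le\epsilon,\qquad E|M_t\varphi(We^h)-u(We^h)|\le C_h\epsilon^{1/2}.$$
On $J$, the share of any bounded set in these averages tends to zero in probability. As $|x|\to\infty$, the factor $e^{h(x)}$ converges to a positive constant, and $\varphi\{\tau_x(We^h)\}-\varphi(\tau_xW)\to0$ uniformly in $W$. Hence $M_t\varphi(We^h)-M_t\varphi(W)\to0$ in probability on $J$. Letting $\epsilon\to0$ gives $u(We^h)=u(W)$ almost surely on $J$.

A random variable that is invariant under a dense subspace of Cameron–Martin shifts is almost surely constant (Bogachev, 1998, §2.5). So $u1_J$ is constant. Taking $u=1$ shows that $J$ is trivial, and the lemma follows. ∎

Write $\sigma=\sigma_{W(0)}$. For a Brown–Resnick process, its characteristic function is $E\{W(0)W(h)\}^{1/2}=e^{-\gamma(h)/4}$, so $\sigma$ is infinitely divisible. If $\gamma$ is unbounded, then $a>0$ or $\Lambda$ is infinite, and $\sigma$ has no atoms (Sato, 1999, Theorem 27.4). There are then no positive storms.

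*Part (b).* Sufficiency follows from (5). Conversely, if $Z$ is not dissipative, it is indecomposable and null recurrent by Lemma 3. Corollary 1(b) excludes an extension.

*Part (c).* We use the argument that relates property (T) to conditionally negative definite functions (Delorme, 1977). Suppose that a Brown–Resnick extension exists. Its semi-variogram is determined by its extremal coefficients, so it is invariant under translations of $s$. Multiplying it by $c>0$ gives an extension of the process with semi-variogram $c\gamma$.

For each fixed $\Omega$, the distance $E|W(0,I)-W(0,\Omega)|$ in this model tends to zero as $c\to0$. By (10), the atomless probability measures $\sigma_c$ with characteristic functions $e^{-c\gamma/4}$ satisfy
$$\|\sigma_c-\Omega^{-1/2}_*\sigma_c\|\to0.$$
A subsequential limit of their projections is invariant under $\mathrm{SL}_d(\mathbb R)$, a contradiction.

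*Parts (a) and (d).* When $\gamma$ is bounded, $W$ may be taken proportional to $e^\varepsilon$, with $\varepsilon$ stationary and having spectral measure $\Lambda$. Sufficiency then follows from (6) in both parts. In (d), an atom at the origin is handled by adding the same Gaussian constant for all $\Omega$.

Conversely, if an extension exists, (10) gives $\|\sigma-A_*\sigma\|\to0$ as the symmetric matrix $A$ tends to $I$. Draw $A$ uniformly from a small neighborhood of $I$ among the symmetric matrices. For each $\omega\ne0$, the vector $A\omega$ then has a density. The average of $A_*\sigma$ is thus absolutely continuous away from zero, and so is its total variation limit $\sigma$.

In both models, $W^{1/2}$ is a non-constant, non-decreasing function of $\varepsilon$, so its first Hermite coefficient is non-zero. Therefore $\sigma$ dominates a positive multiple of the spectral measure of $\varepsilon$, which must be absolutely continuous away from zero as well. ∎

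### S.6 Proof of Theorem 3

Let $V=\exp(\varepsilon_2-\gamma_2)$ be the spectral process for $\gamma_2$. The function $\gamma_2$ has a bounded Hessian, and $\gamma_2(x)=|x|^\alpha-O(1)$. The field $\varepsilon_2$ has continuously differentiable paths, since its spectral measure has finite moments of every order from two upwards. Gaussian concentration on unit cubes and the Borel–Cantelli lemma give $\varepsilon_2(x)=o(|x|^\alpha)$ almost surely. So $\int V<\infty$, and $F=V/\int V$.

By (4), for fixed $\Omega$, (9) is equivalent to a product of independent log-Gaussian spectral processes. Their semi-variograms add up to $|\Omega^{-1/2}h|^\alpha$. Stationarity in $s$ and $L^1$-continuity are inherited from the two factors, so (9) is an extension.

We next show that
$$E\int(1+|x|)\,|\nabla F(x)|\,dx<\infty.\tag{16}$$
Put $H(x)=V(x)/\int_{x+B_1}V$. Then $F(x)\le\{V(x)H(x)H(0)\}^{1/2}$. By Jensen's inequality and the bound on the Hessian, each moment of $H(x)$ is bounded uniformly in $x$. Each $L^p$ norm of $\nabla\log V(x)$ is $O(1+|x|)$, and $EV(x)^{3/4}=e^{-3\gamma_2(x)/16}$. Hölder's inequality gives
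$$E|\nabla F(x)|\le C(1+|x|)e^{-\gamma_2(x)/8},$$
which proves (16).

Write $W_1(s)$ and $W_2(s)$ for the two factors of (9) at $(s,\Omega_s)$. Differentiating $W_2$ in $s$ and $\Omega$ and using (16) gives $E|W_2(s+h)-W_2(s)|=O(|h|)$. The factors are independent with unit mean, so
$$E|W(s+h)-W(s)|=E|W_1(s+h)-W_1(s)|+O(|h|).$$
The determinant factor in (8) is $1-O(|h|^2)$, and $\gamma_1(h)=|h|^\alpha+O(|h|^2)$. Hence the semi-variogram of $\log W_1$ between $s$ and $s+h$ is asymptotic to $(h^T\Omega_s^{-1}h)^{\alpha/2}$. A Brown–Resnick pair with small semi-variogram $\gamma$ has $\theta-1\sim(\gamma/\pi)^{1/2}$. Since $\alpha/2<1$, the $O(|h|)$ term is negligible, and (2) gives the local expansion.

Finally, suppose that the eigenvalues of $\Omega_s$ are at most $M^2$. The center $U$ is at distance at least $|s-s'|/2$ from one of the two sites. Bounding the minimum in (2) by the value at that site gives
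$$2-\theta(s,s')\le2E\int_{|x|\ge|s-s'|/(2M)}F(x)\,dx\to0.\qquad∎$$
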